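\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fS}{\mathfrak{S}}

\title{The shape of cubic fields without zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Hough's bound $O(X^{2/3+\epsilon})$ for the cuspidal Weyl sums of the shapes of cubic fields. The proof rests on Poisson summation in a lattice defined by one congruence, and on a count of binary cubic forms by their Hessians.
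\end{abstract}

\maketitle

\section{Introduction}
The Archimedean embeddings of a cubic field $K$ realize its ring of integers $\sO_K$ as a lattice in $\bR^3$, with covolume of order $|\Disc(K)|^{1/2}$. Projecting orthogonally to the vector $1$ and rescaling gives a plane lattice $\Lambda_K$ of covolume one, the \emph{shape} of $K$. Terr \cite{T97} proved that the shapes equidistribute as the discriminant grows, and Bhargava and Harron \cite{BH16} extended this to $S_4$-quartic and $S_5$-quintic fields.

Hough \cite{H19} obtained a power saving in the cuspidal Weyl sums. We give a new proof of his theorem. The value at $\Lambda_K$ of a function on $\SL_2(\zed)\backslash\SL_2(\bR)$ is defined in Section \ref{forms_section}.

\begin{theorem}[\cite{H19}, Theorem 1]\label{main_theorem}
Suppose that $\phi$ is a cusp form on $\SL_2(\zed)\backslash \SL_2(\bR)$ of right $\SO_2(\bR)$-type $2k$ which is a Casimir eigenfunction, and that $F \in C_c^\infty(\bR^+)$. Then for $X \geq 1$ and every $\epsilon>0$,
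\[
 N_{3,\pm}(\phi,F,X) := \sum_{[K:\bQ]=3} \phi(\Lambda_K) F\left(\frac{\pm \Disc(K)}{X}\right) \ll_{\phi,F,\epsilon} X^{\frac23+\epsilon}.
\]
\end{theorem}

The trivial bound is $O(X)$. In \cite{H19} the form $\phi$ is also taken to be a Hecke eigenform, which will not be needed.

The proof in \cite{H19}, the only earlier one known to us, continues twisted Shintani zeta functions analytically. On the automorphic side it uses Whittaker expansions, multiplicity one and the Rankin--Selberg bound. On the arithmetic side it quotes three results from Taniguchi and Thorne \cite{TT13a}, \cite{TT13b}: the Fourier transform modulo $p^2$ of the non-maximal set, a bound for this transform on average, and a uniform bound for the number of rings with discriminant divisible by $q^2$, whose usual proof goes through class field theory. The proof below uses none of these, and it treats all weights and all primes alike. Apart from textbook facts, it quotes only the parametrization of maximal cubic rings and the existence of a reproducing kernel for $\phi$.

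The twisted zeta functions have since been studied for Eisenstein series \cite{HL24} and over number fields \cite{LT24}. For the untwisted count of cubic fields, the exponent $\frac23$ was obtained in \cite{BTT24} and \cite{SST21} and recently lowered by Ahlquist \cite{A26}.

\subsection{Discussion of method}
We keep the outline of \cite{H19}, which goes back to \cite{S72} and \cite{TT13b}: sieve for maximality, apply Poisson summation for small moduli, and estimate trivially for large moduli. There are three changes.

First, an Atkin--Lehner matrix carries each lattice of the sieve to a multiple of the lattice of forms whose leading coefficient is divisible by $q$. The dual of this lattice is obvious, so no exponential sums arise. This step is a version of the switching correspondence of Davenport and Heilbronn \cite{DH71} and Bhargava, Shankar and Tsimerman \cite[Section 9]{BST13}. For untwisted counts, switching was combined with Fourier analysis in \cite{BTT24}, \cite{SST21}, and over function fields, without zeta functions, in \cite{A25}.

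Second, the singular dual forms are estimated rather than evaluated. They are grouped by their repeated factor as in \cite{S72}, and those with a triple root contribute zero as in \cite{H19}. For the rest we use only that $\phi$ has bounded derivatives and mean zero on closed horocycles.

Third, the non-singular dual forms need only be counted on average over $q$. Their Hessians are divisible by $q$, and forms with proportional Hessians lie on well separated lines in a plane. Sorting cubic forms by their Hessians is classical, see \cite{BS14}. Here it replaces the uniformity estimate.

\subsection*{Notation and conventions}
Let $G = \SL_2(\bR)$, $\Gamma = \SL_2(\zed)$, and
\[
 n_u = \begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad
 a_t = \begin{pmatrix}1/t&0\\0&t\end{pmatrix},\qquad
 k_\theta = \begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},
\]
so that $n_ua_t = a_tn_{u/t^2}$. For $g = n_ua_tk_\theta$, Haar measure is $dg = t^{-3}du\,dt\,d\theta$. The Siegel set $\fS$, on which $|u|\leq\frac12$ and $t\geq\frac12$, covers $\Gamma\backslash G$.

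The letters $q$ and $m$ denote square-free positive integers. Let $\Gamma_q<\Gamma$ consist of the matrices with upper right entry divisible by $q$. Taking first rows identifies $\Gamma_q\backslash\Gamma$ with $\bP^1(\zed/q\zed) = \prod_{p|q}\bP^1(\bF_p)$, so $[\Gamma:\Gamma_q]\ll q^{1+\epsilon}$.

Matrices act on binary forms of any degree by $(g\cdot f)(x,y) = f((x,y)g)$, and $\|f\|$ is the Euclidean norm of the coefficients. The \emph{content} of an integral form is the greatest common divisor of its coefficients, and the form is \emph{primitive} if its content is 1. Implied constants may depend on $\phi$, $F$, the base points $x_\pm$ below, and a small $\epsilon>0$ which may change from line to line.

\section{Cubic rings and lattices of binary cubic forms}\label{forms_section}
Write $(a,b,c,d)$ for $ax^3+bx^2y+cxy^2+dy^3$. Let $V$ be the space of real binary cubic forms and $L$ the lattice of integral ones. The action of $G$ preserves Lebesgue measure, the discriminant
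\[
 D = b^2c^2+18abcd-4ac^3-4b^3d-27a^2d^2,
\]
and the pairing $\langle f,f'\rangle = da'-\frac13cb'+\frac13bc'-ad'$. A form is \emph{singular} if $D=0$, as happens when $a=b=0$. Note that
\begin{equation}\label{action}
 a_t^{-1}\cdot(a,b,c,d) = (t^3a,\,tb,\,c/t,\,d/t^3),\qquad n_u\cdot(0,0,c,d) = (0,0,c,d+cu).
\end{equation}
A short proof of the following classical theorem is in \cite[Sections 2--3]{BST13}.

\begin{theorem}[\cite{DF64}, \cite{GGS02}, \cite{DH71}]\label{DF_theorem}
Isomorphism classes of cubic rings $R$ correspond bijectively to $\GL_2(\zed)$-orbits of forms $f\in L$, with $\Disc(R) = D(f)$. The stabilizer of $f$ is isomorphic to $\Aut(R)$, and $R$ is a domain exactly when $f$ is irreducible over $\bQ$. If $D(f)\neq0$, then $R$ is maximal exactly when $f$ is primitive and there is no prime $p$ for which $f$ is equivalent to a form with $p^2|a$ and $p|b$.
\end{theorem}

We then call $f$ maximal. The last condition is the same for $\Gamma$-equivalence, since $y\mapsto -y$ preserves the congruences.

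Fix any base points $x_\pm\in V$ with $D(x_\pm) = \pm1$, for instance those of \cite{H19}. The group $G$ is transitive on each of the sets $D=1$ and $D=-1$, with stabilizers of order 3 and 1 respectively \cite[Proposition 2.2]{S72}. A cubic ring $R$ with $\pm\Disc(R)>0$ therefore determines a finite set
\[
 \sP(R) = \left\{\Gamma g_0\in\Gamma\backslash G : |\Disc(R)|^{\frac14}(g_0\cdot x_\pm) \text{ lies in $L$ and corresponds to } R\right\}.
\]
It has at most $c_\pm$ elements, where $c_+=6$ and $c_-=2$, and exactly $c_\pm$ if $\Aut(R)$ is trivial. The points of $\sP(\sO_K)$ all represent the shape of $K$, and $\phi(\Lambda_K)$ denotes the mean of $\phi$ over them. This is the quantity estimated in \cite{H19}, where the sums run over both $\Gamma$-classes of forms attached to $K$ and over the stabilizer of the base point.

\subsection{The sieve for maximality}
Let
\[
 L_q = \{(a,b,c,d)\in L : q|a\},\qquad \hat L_q = \left\{(a,b,c,d): a\in\zed,\ b,c\in3\zed,\ d\in\tfrac1q\zed\right\}.
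\]
These lattices are dual to each other. For $f \in L$ and $\sigma\in\Gamma$, we have $\sigma\cdot f\in L_q$ exactly when the first row of $\sigma$ is a root of $f$ modulo $q$. In particular both lattices are stable under $\Gamma_q$. Every form in $q\hat L_q$ is integral and congruent to $(0,0,0,*)$ modulo $q$.

\begin{lemma}\label{sieve_lemma}
For $r|q$ there are elements $\tau_{q,r}\in G$ normalizing $\Gamma_q$ such that, on non-singular $f\in L$, the indicator function of the maximal forms equals
\[
 \sum_{q,m}\mu(q)\mu(m)\,\#\left\{\sigma\in\Gamma_q\backslash\Gamma : \sigma\cdot f\in m\sqrt r\,(\tau_{q,r}\cdot L_q)\right\},\qquad r = \frac{q}{(q,m)}.
\]
\end{lemma}

\begin{proof}
Write $q=rs$, choose $\gamma\in\Gamma$ with first row $(r,s)$, and put $\tau_{q,r} = a_{\sqrt r}^{-1}\gamma^{-1}$. The group $\gamma^{-1}\Gamma_q\gamma$ is the stabilizer in $\Gamma$ of $(r:s)\in\bP^1(\zed/q\zed)$. It consists of the matrices with upper right entry divisible by $s$ and lower left entry divisible by $r$. Hence $\tau_{q,r}\Gamma_q\tau_{q,r}^{-1} = \Gamma_q$. Similarly $\gamma^{-1}\cdot L_q = \{f\in L: s|a,\ r|d\}$, so by \eqref{action},
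\[
 \sqrt r\,(\tau_{q,r}\cdot L_q) = \{f\in L : r^2s|a,\ r|b\}.
\]
When $s=(q,m)$, this lattice multiplied by $m$ is $M_q\cap mL$, where $M_q = \{f\in L: q^2|a,\ q|b\}$. The case $m=1$ shows that $M_q$ is stable under $\Gamma_q$.

Let $\nu_q(f)$ count the $\sigma\in\Gamma_q\backslash\Gamma$ with $\sigma\cdot f\in M_q$. It is multiplicative in $q$ by the Chinese remainder theorem. If $\sigma\cdot f\in M_p$, the first row of $\sigma$ is a multiple root of $f$ modulo $p$. So $\nu_p(f)=0$ unless $p|D(f)$, and $\nu_p(f)\leq1$ if $f$ is primitive. By Theorem \ref{DF_theorem} the indicator function is
\[
 \sum_{m:\,f\in mL}\mu(m)\prod_p(1-\nu_p(f)) = \sum_{m:\,f\in mL}\mu(m)\sum_q\mu(q)\nu_q(f).\qedhere
\]
\end{proof}

\subsection{Estimates regarding non-singular forms}
For a $\Gamma_q$-stable set $S\subset L$ define
\[
 A_q(S,T) = \int_{\Gamma_q\backslash G}\#\left\{f\in S : D(f)\neq0,\ \|g^{-1}\cdot f\|\leq T\right\}dg.
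\]
The Hessian of $f$ is the quadratic form
\[
 H_f = (b^2-3ac)x^2+(bc-9ad)xy+(c^2-3bd)y^2.
\]
It has discriminant $-3D(f)$, and $H_{g\cdot f} = g\cdot H_f$ for $g\in\SL_2(\bC)$. Let $S_Q$ be the set of primitive $f\in L$ whose Hessian has content at least $Q$. The first bound below is essentially Davenport's \cite{D51}, proved by Bhargava's averaging method as in \cite[Section 5]{BST13}.

\begin{lemma}\label{hessian_lemma}
For all $Q,T>0$,
\[
 A_1(L,T)\ll T^4,\qquad A_1(S_Q,T)\ll T^\epsilon\left(\frac{T^4}{Q}+\frac{T^6}{Q^3}\right).
\]
\end{lemma}

\begin{proof}
Extend the integrals to $\fS$, on which $a_t^{-1}g$ stays in a compact set. The forms counted then satisfy $\|a_t^{-1}\cdot f\|\ll T$, that is,
\[
 a\ll T/t^3,\qquad b\ll T/t,\qquad c\ll Tt,\qquad d\ll Tt^3.
\]
Since $(a,b)\neq(0,0)$, there are none unless $\frac12\leq t\ll T$. In that range there are $O(T^4+T^3t^3)$, and integrating against $t^{-3}dt$ proves the first bound.

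For the second bound, fix $t$ and write $H_f$ as its content times a primitive form $h$. Put $|h| = \|a_t^{-1}\cdot h\|$. Then $|h|\ll T^2/Q$ by covariance, and $|h|\gg1$ because $h$ has non-zero integral discriminant. For $U\gg1$, the number of integral $h$ with $|h|\leq U$ is
\begin{equation}\label{h_count}
 \ll (1+U/t^2)\cdot U\cdot Ut^2\ll U^3t^2.
\end{equation}

We claim that each $h$ arises from $O(1+T^2/|h|^2)$ of the forms $f$. Factor $h = \lambda_1\lambda_2$ over $\bC$. Then $f$ is a linear combination of $\lambda_1^3$ and $\lambda_2^3$. Indeed, in coordinates in which $h$ is a multiple of $xy$, the equations $b^2=3ac$ and $c^2=3bd$ give $b(bc-9ad) = c(bc-9ad) = 0$, whence $b=c=0$. So the forms $a_t^{-1}\cdot f$ lie in a real plane.

If two of our forms $f,f'$ are not proportional, their Jacobian $J(f,f') = f_xf'_y-f_yf'_x$ is a non-zero multiple of $J(\lambda_1^3,\lambda_2^3)$, and thus of $h^2$. The multiple is an integer, since $h^2$ is primitive. As $J$ is bilinear, alternating and covariant,
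\[
 |h|^2\ll\|a_t^{-1}\cdot h^2\|\leq\|J(a_t^{-1}\cdot f,\,a_t^{-1}\cdot f')\|\ll T^2\sin\alpha,
\]
where $\alpha$ is the angle between $a_t^{-1}\cdot f$ and $a_t^{-1}\cdot f'$. The forms therefore lie on $O(1+T^2/|h|^2)$ lines through the origin. Each line holds at most two primitive forms, which proves the claim.

Summing over dyadic ranges of $|h|$ with \eqref{h_count} gives $O\left(t^2(T^6/Q^3+T^4/Q)\right)$ forms. Integrate against $t^{-3}dt$ over $\frac12\leq t\ll T$ to finish.
\end{proof}

\begin{lemma}\label{count_lemma}
For $T>0$ and $Q\geq1$,
\[
 A_q(L_q,T)\ll q^\epsilon T^4,\qquad \sum_{Q\leq q<2Q}A_q(q\hat L_q,T)\ll(QT)^\epsilon\left(\frac{T^4}{Q}+\frac{T^6}{Q^3}\right).
\]
\end{lemma}

\begin{proof}
The quantity $A_q(S,T)$ is obtained from $A_1(L,T)$ by giving $f$ the weight $\#\{\sigma\in\Gamma_q\backslash\Gamma:\sigma\cdot f\in S\}$. Write $f = jf_0$ with $j \geq 1$ and $f_0$ primitive. Both of our sets $S$ lie in $L_q$, so the weight is at most the number of roots of $f$ in $\bP^1(\zed/q\zed)$. There are at most 3 roots modulo $p$ if $p\nmid j$, and $p+1$ otherwise, so the weight is $O(q^\epsilon j)$. Hence
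\[
 A_q(L_q,T)\ll q^\epsilon\sum_{j}jA_1(L,T/j)\ll q^\epsilon T^4.
\]

If $\sigma\cdot f\in q\hat L_q$, then $q$ divides $H_f = j^2H_{f_0}$. As $q$ is square-free, $q/(q,j)$ divides $H_{f_0}$, so $f_0\in S_{Q/j}$. Also $q$ divides $D(f)$, and $0<|D(f)|\ll T^4$, so a given $f$ occurs for $O(T^\epsilon)$ values of $q$. The sum over $q$ is therefore
\[
 \ll(QT)^\epsilon\sum_jjA_1(S_{Q/j},T/j)\ll(QT)^\epsilon\sum_j\frac1{j^2}\left(\frac{T^4}{Q}+\frac{T^6}{Q^3}\right).\qedhere
\]
\end{proof}

\section{Background regarding cusp forms}
The cusp form $\phi$ is smooth and bounded, has integral zero over $\Gamma\backslash G$, and satisfies $\int_0^1\phi(n_ug)du=0$ for all $g$. Moreover there is a kernel $\kappa\in C_c^\infty(G)$ with
\begin{equation}\label{kernel}
 \phi(g_0) = \int_G\phi(g)\kappa(g^{-1}g_0)\,dg\qquad(g_0\in G).
\end{equation}
Such a kernel exists for every smooth function on $G$ which is right $\SO_2(\bR)$-finite and a Casimir eigenfunction; see \cite[Theorem 1]{HC66} or \cite[Theorem 2.14]{B97}. We use nothing else about $\phi$.

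\begin{lemma}\label{horocycle_lemma}
Let $\rho\in G$ satisfy $\rho n_q\rho^{-1}\in\Gamma$, and put $\phi_\rho(g) = \frac1q\sum_{j=0}^{q-1}\phi(\rho n_jg)$. Then $\int_0^1\phi_\rho(n_ug)du=0$. For each integer $B\geq0$, uniformly in $\rho$ and $q$,
\[
 \phi(\rho n_ua_tk_\theta)\ll_B q^Bt^{-2B},\qquad \phi_\rho(n_ua_tk_\theta)\ll_B t^{-2B}.
\]
\end{lemma}

\begin{proof}
The unipotent element $\rho n_q\rho^{-1}$ equals $\gamma^{-1}n_\ell\gamma$ for some $\gamma\in\Gamma$ and some integer $\ell\neq0$. Then $\gamma\rho n_{qv} = n_{\ell v}\gamma\rho$ for all real $v$, so
\[
 \int_0^1\phi_\rho(n_ug)\,du = \frac1q\int_0^q\phi(\rho n_ug)\,du = \int_0^1\phi(n_{\ell v}\gamma\rho g)\,dv = 0.
\]
As functions of $u$, the two quantities to be bounded thus have mean zero, with periods $q$ and $1$ respectively.

By \eqref{kernel}, $\phi(g_0n_vk_\theta) = \int_G\phi(g_0g)\kappa(g^{-1}n_vk_\theta)dg$. Its $B$th derivative at $v=0$ is therefore bounded uniformly in $g_0$ and $\theta$. Since $n_{u+v}a_t = n_ua_tn_{v/t^2}$, both of our functions of $u$ have $B$th derivative $O_B(t^{-2B})$. Finally, a function $\psi$ of period $P$ and mean zero satisfies $\sup|\psi|\leq P\sup|\psi'|$. Apply this $B$ times.
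\end{proof}

The lemma applies to $\rho = \tau\sigma$ whenever $\tau\in G$ normalizes $\Gamma_q$ and $\sigma\in\Gamma$, because $\sigma n_q\sigma^{-1}$ is congruent to the identity modulo $q$.

\section{The orbital integrals}
Fix the sign $\pm$. Define $w$ on $V$ by
\[
 w(f) = F(\pm D(f))\sum_{\substack{g_0\in G\\ |D(f)|^{1/4}(g_0\cdot x_\pm) = f}}\kappa(g_0)
\]
if $\pm D(f)>0$, and by $w(f)=0$ otherwise. The map $(\lambda,g_0)\mapsto\lambda(g_0\cdot x_\pm)$ is a finite smooth covering of $\{\pm D>0\}$ by $\bR^+\times G$, so $w\in C_c^\infty(V)$. For $Y>0$ and $\tau\in G$ normalizing $\Gamma_q$, set
\[
 Z_q(\tau,Y) = \int_{\Gamma_q\backslash G}\phi(\tau g)\sum_{f\in L_q}w\left(Y^{-\frac14}(g^{-1}\cdot f)\right)dg.
\]
This vanishes unless $Y\gg1$, since $|D(f)|\geq1$ for the forms which contribute. By Lemma \ref{count_lemma} it converges absolutely, and
\begin{equation}\label{trivial_bound}
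 Z_q(\tau,Y)\ll q^\epsilon Y.
\end{equation}

\begin{lemma}\label{field_lemma}
With $r = q/(q,m)$,
\[
 c_\pm N_{3,\pm}(\phi,F,X) = \sum_{q,m}\mu(q)\mu(m)Z_q\left(\tau_{q,r},\frac{X}{r^2m^4}\right)+O\left(X^{\frac12}\right).
\]
Only terms with $q\leq rm\ll X^{1/2}$ contribute.
\end{lemma}

\begin{proof}
We evaluate
\[
 I = \int_{\Gamma\backslash G}\phi(g)\sum_{f\text{ maximal}}w\left(X^{-\frac14}(g^{-1}\cdot f)\right)dg
\]
in two ways. First insert Lemma \ref{sieve_lemma}, in which the support of $w$ forces $r^2m^4\ll X$. The sum over $\sigma$ unfolds the integral to $\Gamma_q\backslash G$. The substitution $g\mapsto\tau_{q,r}g$ preserves this space and its measure, and it turns $I$ into the sum in the statement.

Second, group the forms by their rings and open the definition of $w$. A point $\Gamma g_0\in\sP(R)$ contributes $F(\pm\Disc(R)/X)\sum_{\gamma\in\Gamma}\kappa(g^{-1}\gamma g_0)$ to the inner sum. Unfolding and applying \eqref{kernel},
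\[
 I = \sum_{R\text{ maximal}}F\left(\frac{\pm\Disc(R)}{X}\right)\sum_{\Gamma g_0\in\sP(R)}\phi(g_0).
\]
For a non-cyclic cubic field $K$ the inner sum is $c_\pm\phi(\Lambda_K)$. It remains to bound the contributions of cyclic fields and of reducible forms.

The form of a cyclic field is fixed by a subgroup of order 3 of $\GL_2(\zed)$. Every such subgroup is conjugate to the one generated by $(x,y)\mapsto(y,-x-y)$. The fixed forms of the latter are $(a,b,b-3a,-a)$, of discriminant $(b^2-3ab+9a^2)^2$; compare \cite{BS14}. So only $O(X^{1/2})$ cyclic fields occur in $I$ or in $N_{3,\pm}$.

A maximal ring which is not a domain is $\zed^3$ or the product of $\zed$ with the ring of integers of a quadratic field, so $O(X)$ of them occur. Each point of $\sP(R)$ then has a representative $g_0 = n_ua_tk_\theta$ whose form has $a=0$, and maximality forces $|b|=1$. Hence
\[
 k_\theta\cdot x_\pm = \left(0,\ bt|\Disc(R)|^{-\frac14},\ *,\ *\right).
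\]
This form has bounded coefficients and discriminant $\pm1$, so its second coefficient is bounded away from zero. Thus $t\gg X^{1/4}$, and $\phi(g_0)\ll t^{-2}\ll X^{-1/2}$ by Lemma \ref{horocycle_lemma} with $q=1$ and $\rho$ the identity.
\end{proof}

Let $\hat w(\xi) = \int_Vw(f)e^{-2\pi i\langle f,\xi\rangle}df$, a Schwartz function. Since $L_q$ has covolume $q$, Poisson summation gives
\begin{equation}\label{poisson}
 Z_q(\tau,Y) = \frac Yq\int_{\Gamma_q\backslash G}\phi(\tau g)\sum_{\xi\in\hat L_q}\hat w\left(Y^{\frac14}(g^{-1}\cdot\xi)\right)dg.
\end{equation}
The sum and integral converge absolutely. Indeed, finitely many sets $\sigma\fS$ with $\sigma \in \Gamma$ cover $\Gamma_q\backslash G$. On each of them the sum of $|\hat w|$ grows at most polynomially in $t$, while $\phi(\tau g)$ decays rapidly by Lemma \ref{horocycle_lemma}. Split \eqref{poisson} as $Z_q = Z_q^0+Z_q^*$, according as $\xi$ is singular or not.

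\section{Treatment of the singular forms}
\begin{lemma}\label{singular_lemma}
Uniformly in $\tau$ and $Y$, we have $Z_q^0(\tau,Y)\ll q^{1+\epsilon}$.
\end{lemma}

\begin{proof}
The term $\xi=0$ vanishes, since $\int_{\Gamma_q\backslash G}\phi(\tau g)dg = \int_{\Gamma_q\backslash G}\phi(g)dg = 0$.

Any other singular $\xi\in\hat L_q$ has a repeated linear factor, which is rational and unique up to scaling. The group $\Gamma$ is transitive on rational linear forms up to scaling, and the stabilizer of $y$ is $\Gamma_\infty = \{\pm n_j:j\in\zed\}$. Write the integral as one over $\Gamma\backslash G$ of a sum over $\sigma\in\Gamma_q\backslash\Gamma$, and unfold the sum over repeated factors. This gives
\begin{equation}\label{unfolded}
 Z_q^0(\tau,Y) = \frac Yq\int_{\Gamma_\infty\backslash G}\sum_{\sigma\in\Gamma_q\backslash\Gamma}\phi(\tau\sigma g)\sum_{\xi\in P_\sigma}\hat w\left(Y^{\frac14}(g^{-1}\cdot\xi)\right)dg,
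\end{equation}
where $P_\sigma$ is the set of non-zero $\xi = (0,0,c,d)$ with $\sigma\cdot\xi\in\hat L_q$. The domain of integration is $0\leq u<1$, $t>0$, $0\leq\theta<\pi$.

Let $\xi\in P_\sigma$. The form $q\xi$ is integral, and modulo each $p|q$ it is a constant times the cube of a linear form. Its leading coefficient is zero, so it is a multiple of $y^3$ modulo $p$. Therefore
\[
 c\in\zed,\qquad d\in\tfrac1q\zed.
\]
Now $n_j\cdot\xi = \xi+jc\,y^3$, and $\sigma\cdot y^3$ lies in $\hat L_q$, being the cube of an integral linear form. It follows that $P_{\sigma n_j} = n_j^{-1}\cdot P_\sigma = P_\sigma$ for every integer $j$. Replace $\sigma$ by $\sigma n_j$ in \eqref{unfolded} and average over $0\leq j<q$. The only effect is to replace $\phi(\tau\sigma g)$ by $\phi_{\tau\sigma}(g)$. By Lemma \ref{horocycle_lemma}, this function has mean zero over $0 \leq u<1$ and is $O(\min(1,t^{-6}))$.

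Integrate first in $u$. By \eqref{action},
\[
 g^{-1}\cdot\xi = k_\theta^{-1}\cdot\left(0,\,0,\,\frac ct,\,\frac{d-cu}{t^3}\right).
\]
When $c=0$ this does not depend on $u$, so these terms integrate to zero. For the others use $\hat w(\eta)\ll\|\eta\|^{-4}$, which cancels the factor $Y$. As $c$ is a non-zero integer,
\[
 \frac1q\int_0^1\sum_{d\in\frac1q\zed}\left(\frac{c^2}{t^2}+\frac{(d-cu)^2}{t^6}\right)^{-2}du = \int_{\bR}\left(\frac{c^2}{t^2}+\frac{v^2}{t^6}\right)^{-2}dv = \frac{\pi t^6}{2|c|^3}.
\]
Summing over $c$ and $\sigma$,
\[
 Z_q^0(\tau,Y)\ll[\Gamma:\Gamma_q]\int_0^\infty\min(1,t^{-6})\,t^6\,\frac{dt}{t^3}\ll q^{1+\epsilon}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main_theorem}}
\begin{lemma}\label{dyadic_lemma}
Let $Q\geq1$ and $Y>0$. For each $q$, let $\tau_q\in G$ normalize $\Gamma_q$ and let $Y/4\leq Y_q\leq Y$. Then
\[
 \sum_{Q\leq q<2Q}|Z_q(\tau_q,Y_q)|\ll Q^{1+\epsilon}\min(Q,Y)\leq Q^\epsilon(Q^2Y)^{\frac23}.
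\]
\end{lemma}

\begin{proof}
If $Y\leq Q$ this follows from \eqref{trivial_bound}, so suppose that $Y>Q$. The singular parts contribute $O(Q^{2+\epsilon})$ by Lemma \ref{singular_lemma}. In the non-singular parts write $\xi = f/q$ with $f\in q\hat L_q$, and put $T = QY^{-1/4}\leq Q$. Then
\[
 \hat w\left(Y_q^{\frac14}(g^{-1}\cdot\xi)\right)\ll\left(1+\frac{\|g^{-1}\cdot f\|}{T}\right)^{-7}.
\]
Decompose dyadically in $\|g^{-1}\cdot f\|$ and apply Lemma \ref{count_lemma} to obtain
\begin{align*}
 \sum_{Q\leq q<2Q}|Z_q^*(\tau_q,Y_q)| &\ll\frac YQ\sum_{\ell\geq0}2^{-7\ell}\sum_{Q\leq q<2Q}A_q(q\hat L_q,2^\ell T)\\
 &\ll Q^\epsilon\,\frac YQ\left(\frac{T^4}{Q}+\frac{T^6}{Q^3}\right) = Q^{2+\epsilon}\left(1+Y^{-\frac12}\right)\ll Q^{2+\epsilon}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
In Lemma \ref{field_lemma}, fix $m$ and $s=(q,m)$, and split the sum over $q = rs$ into $O(\log 2X)$ ranges $Q\leq q<2Q$. In each range Lemma \ref{dyadic_lemma} applies with $Q^2Y = Xs^2/m^4\leq X/m^2$. Hence
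\[
 N_{3,\pm}(\phi,F,X)\ll X^{\frac12}+X^\epsilon\sum_m\sum_{s|m}\left(\frac{X}{m^2}\right)^{\frac23}\ll X^{\frac23+\epsilon}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A25} V. Ahlquist, \emph{On the counting function of cubic function fields}, arXiv:2504.12160.

\bibitem{A26} V. Ahlquist, \emph{Averages of Artin characters and their relation to the Davenport--Heilbronn theorem}, arXiv:2610.01837.

\bibitem{BH16} M. Bhargava and P. Harron, \emph{The equidistribution of lattice shapes of rings of integers in cubic, quartic, and quintic number fields}, Compos. Math. \textbf{152} (2016), 1111--1120.

\bibitem{BST13} M. Bhargava, A. Shankar and J. Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. \textbf{193} (2013), 439--499.

\bibitem{BS14} M. Bhargava and A. Shnidman, \emph{On the number of cubic orders of bounded discriminant having automorphism group $C_3$, and related problems}, Algebra Number Theory \textbf{8} (2014), 53--88.

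\bibitem{BTT24} M. Bhargava, T. Taniguchi and F. Thorne, \emph{Improved error estimates for the Davenport--Heilbronn theorems}, Math. Ann. \textbf{389} (2024), 3471--3512.

\bibitem{B97} A. Borel, \emph{Automorphic forms on $\SL_2(\bR)$}, Cambridge Tracts in Mathematics 130, Cambridge University Press, 1997.

\bibitem{D51} H. Davenport, \emph{On the class-number of binary cubic forms I, II}, J. London Math. Soc. \textbf{26} (1951), 183--198.

\bibitem{DH71} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

\bibitem{DF64} B. N. Delone and D. K. Faddeev, \emph{The theory of irrationalities of the third degree}, Translations of Mathematical Monographs 10, American Mathematical Society, 1964.

\bibitem{GGS02} W. T. Gan, B. Gross and G. Savin, \emph{Fourier coefficients of modular forms on $G_2$}, Duke Math. J. \textbf{115} (2002), 105--169.

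\bibitem{HC66} Harish-Chandra, \emph{Discrete series for semisimple Lie groups II}, Acta Math. \textbf{116} (1966), 1--111.

\bibitem{H19} R. Hough, \emph{The shape of cubic fields}, Res. Math. Sci. \textbf{6} (2019), Paper No. 23; arXiv:1705.06393.

\bibitem{HL24} R. Hough and E. H. Lee, \emph{Lower order terms in the shape of cubic fields}, arXiv:2409.08417.

\bibitem{LT24} E. H. Lee and R. Takloo-Bighash, \emph{Automorphic form twisted Shintani zeta functions over number fields}, arXiv:2410.11166.

\bibitem{SST21} A. Shankar, A. S\"odergren and N. Templier, \emph{Central values of zeta functions of non-Galois cubic fields}, arXiv:2107.10900.

\bibitem{S72} T. Shintani, \emph{On Dirichlet series whose coefficients are class numbers of integral binary cubic forms}, J. Math. Soc. Japan \textbf{24} (1972), 132--188.

\bibitem{TT13a} T. Taniguchi and F. Thorne, \emph{Orbital $L$-functions for the space of binary cubic forms}, Canad. J. Math. \textbf{65} (2013), 1320--1383.

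\bibitem{TT13b} T. Taniguchi and F. Thorne, \emph{Secondary terms in counting functions for cubic fields}, Duke Math. J. \textbf{162} (2013), 2451--2508.

\bibitem{T97} D. Terr, \emph{The distribution of shapes of cubic orders}, PhD thesis, University of California, Berkeley, 1997.

\end{thebibliography}

\end{document}
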